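\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Deco}{\mathbb{X}}
\newcommand{\sT}{\mathbb{T}}
\newcommand{\cauchy}{\mathbf{G}}
\DeclareMathOperator{\uIns}{u-Ins}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Cumulants of the insertion threshold as traces]
{Cumulants of the threshold \\ for Schensted row insertion as traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

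\begin{abstract}
When a number is inserted into a tableau by \emph{Schensted row insertion},
the new box appears to the left or to the right of a given point according
to whether the number is below or above a certain threshold. For a uniformly
random Poissonized tableau of fixed shape, Marciniak and \'Sniady expressed
the cumulants of this threshold as sums over \emph{non-crossing alternating
trees}, weighted by \emph{Kerov's transition measure}. We give a short proof
of their formula. The moments of the threshold are sums of principal minors
of one explicit matrix, so the cumulants are traces of its powers. The matrix
satisfies a rank-one identity, which makes its powers obey the same
recurrence as the trees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic definitions}

We first fix the notation. Background on tableaux can be found in
\cite{Fulton}.

\subsubsection{Young diagrams and tableaux}

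A Young diagram $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ is drawn in the
French convention, with $\lambda_i$ boxes in the $i$-th row from the bottom.
It has $|\lambda|$ boxes in total, and $\lambda_i=0$ for large $i$. The box
in column $j$ and row $i$ has \emph{$u$-coordinate} $j-i$. A \emph{tableau}
of shape $\lambda$ assigns real numbers to the boxes, weakly increasing along
the rows and strictly increasing up the columns.

\subsubsection{The Schensted row insertion}

To insert a number $z$ into a row, we append it at the end if no entry of
the row exceeds $z$. Otherwise $z$ replaces the leftmost entry that exceeds
it, and that entry is inserted into the next row by the same rule. Inserting
$z$ into the first row of a tableau $T$ produces a tableau $T\leftarrow z$
with one new box. We write $\uIns(T;z)$ for the $u$-coordinate of this box.

In each row, a larger number either is appended or displaces a weakly larger
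entry. Its insertion therefore ends in the same row or in a lower one, and so
$z\mapsto\uIns(T;z)$ is weakly increasing.

\subsection{The threshold in a random Poissonized tableau}

A tableau is \emph{Poissonized} if its entries lie in $[0,1]$. For such a
tableau and for $u_0\in\R$, the \emph{threshold} is
\[
  F_T(u_0)=\inf\big\{z\in[0,1] : \uIns(T;z)>u_0\big\},
\]
with $\inf\emptyset=1$. The Poissonized tableaux of shape $\lambda$ form a
convex set $\mathcal{T}^\lambda\subseteq[0,1]^{|\lambda|}$ of positive
volume. A \emph{uniformly random} Poissonized tableau is a point sampled from
the normalized Lebesgue measure on this set.

\subsection{Earlier work}

Romik and \'Sniady \cite{RS} proved a law of large numbers for the position
of the box created by inserting a fixed number into a large random tableau.
To study the fluctuations, Marciniak and \'Sniady \cite{MS} found an exact
formula for all cumulants of $F_T(u_0)$. They used it in \cite{MS2} to prove
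that the fluctuations are Gaussian.

The only proof of this formula known to us is the original one
\cite[Sections~5--8]{MS}. It computes the moments from the Plancherel growth
process and expands them into simple fractions indexed by graphs. Some of the
fractions are singular, so the diagram is deformed into a generic interlacing
sequence. Two double countings of caterpillar graphs and a cancellation
argument then lead to the trees, and finally the deformation is removed.

Determinants enter the study of Poissonized tableaux also through the point
process of Gorin and Rahman \cite{GR}, which we do not use.

\subsection{Problem statement and paper overview}

\begin{problem}
Derive the cumulant formula of \cite{MS} directly for the given Young
diagram, without deforming it and without auxiliary families of graphs.
\end{problem}

We solve this problem with elementary linear algebra. The paper is organized
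as follows.
\begin{itemize}
\item Section~\ref{sec:definitions} contains the remaining definitions and
  the two classical facts about tableaux that the proof uses.
\item Section~\ref{sec:main} states the formula
  (Theorem~\ref{thm:main}), outlines the proof, and credits its ingredients.
\item Sections~\ref{sec:matrix}--\ref{sec:trees} contain the proof.
\end{itemize}

\section{Additional definitions}
\label{sec:definitions}

\subsection{Transition measure of a Young diagram}

Let $\mathsf{x}_0<\cdots<\mathsf{x}_r$ be the $u$-coordinates of the boxes
that can be added to $\lambda$ (the \emph{concave corners}). Let
$\mathsf{y}_1<\cdots<\mathsf{y}_r$ be those of the boxes that can be removed
(the \emph{convex corners}). Following Kerov \cite{Kerov}, we set
\begin{equation}
  \label{eq:kerov}
  \cauchy_\lambda(z)
  =\frac{(z-\mathsf{y}_1)\cdots(z-\mathsf{y}_r)}
        {(z-\mathsf{x}_0)\cdots(z-\mathsf{x}_r)},
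  \qquad
  \mu_\lambda(x)=\Res_{z=x}\cauchy_\lambda(z).
\end{equation}
The numbers $\mu_\lambda(x)$ are the masses of the \emph{transition measure}
of $\lambda$. They vanish unless $x$ is a concave corner.

\subsection{Cumulants}

The \emph{cumulants} of a bounded random variable $X$ are defined by the
identity of formal power series
\[
  \log\E\, e^{tX}=\sum_{k\geq1}\kappa_k(X)\,\frac{t^k}{k!}.
\]

\subsection{Non-crossing alternating trees}

Consider a tree on the vertex set $\{1,\dots,k\}$ whose vertices are colored
black or white. We write each edge as $(b,w)$ with $b<w$. The tree is a
\emph{non-crossing alternating tree} \cite[Section~6]{GGP} if
\begin{itemize}
\item in each edge $(b,w)$, the vertex $b$ is black and the vertex $w$ is
  white, and
\item no two edges $(b,w)$ and $(b',w')$ satisfy $b<b'<w<w'$.
\end{itemize}
For $k=1$ the only vertex is black by convention. Let $\sT_k$ be the set of
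these trees. For $H\in\sT_k$, let $B_H$ be its set of black vertices and
$E_H$ its set of edges.

\subsection{Decorations}

Fix $u_0\in\R$. A real number is \emph{small} if it is at most $u_0$, and
\emph{big} otherwise. Fix also a discrete set $\Deco\subset\R$ containing the
concave corners of $\lambda$. A \emph{decoration} of $H\in\sT_k$ is a tuple
$\mathbf{x}=(x_1,\dots,x_k)\in\Deco^k$ that is small at the black vertices
and big at the white ones. Let $D_H(u_0)$ be the set of decorations of $H$.

\subsection{Two classical facts}
\label{sec:classical}

A skew diagram is a \emph{vertical strip} if it has at most one box in each
row.

\subsubsection{Insertion of a decreasing sequence}

Fix $\lambda$ and $k$. The map
\begin{equation}
  \label{eq:pieri}
  (T;w_1,\dots,w_k)\mapsto
  \big(\cdots(T\leftarrow w_1)\leftarrow\cdots\big)\leftarrow w_k,
\end{equation}
defined for tableaux $T$ of shape $\lambda$ and numbers $w_1>\cdots>w_k$, is
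a bijection onto the set of tableaux whose shape $\nu$ is obtained from
$\lambda$ by adding a vertical strip of $k$ boxes. Each new box lies in a
higher row than the previous one. These are the Row Bumping Lemma and the
Proposition that follows it in \cite[Section~1.1]{Fulton}.

\subsubsection{The Frobenius formula}

Let $V(\nu)$ be the volume of $\mathcal{T}^\nu$. Sorting tableaux by the
relative order of their entries gives $V(\nu)=f^\nu/|\nu|!$, where $f^\nu$ is
the number of standard Young tableaux of shape $\nu$. Suppose that $\nu$ has
at most $N$ rows, and put $d_i=\nu_i+1-i$. The Frobenius form of the hook
length formula \cite[(4.11)]{FH} reads
\begin{equation}
  \label{eq:frobenius}
  V(\nu)=\frac{\Delta(d)}{\prod_{i=1}^N(d_i+N-1)!},
  \qquad\text{where }\Delta(d)=\prod_{1\leq i<j\leq N}(d_i-d_j).
\end{equation}

\section{The main result}
\label{sec:main}

\subsection{Cumulants of the threshold}

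\begin{theorem}[Marciniak and \'Sniady {\cite[Theorem~3.1]{MS}}]
\label{thm:main}
Let $\lambda$ be a Young diagram and let $T$ be a uniformly random
Poissonized tableau of shape $\lambda$. For every $u_0\in\R$ and $k\geq1$,
\begin{equation}
  \label{eq:main}
  \kappa_k\big(F_T(u_0)\big)
  =(k-1)!\sum_{H\in\sT_k}\ \sum_{\mathbf{x}\in D_H(u_0)}
  \frac{(-1)^{|B_H|-1}\prod_{j=1}^k\mu_\lambda(x_j)}
       {\prod_{(b,w)\in E_H}(x_w-x_b+w-b)}.
\end{equation}
\end{theorem}

All denominators in \eqref{eq:main} are positive. Only decorations by concave
corners contribute, so the sum is finite and does not depend on $\Deco$.

\begin{example}
For $k=1$ and $k=2$ there is a single tree, and
\[
  \E\, F_T(u_0)=\sum_{x\leq u_0}\mu_\lambda(x),
  \qquad
  \Var F_T(u_0)=\sum_{x\leq u_0<y}
  \frac{\mu_\lambda(x)\,\mu_\lambda(y)}{y-x+1}.
\]
\end{example}

\subsection{Sketch of the proof}

In Section~\ref{sec:matrix} we define a matrix $C$ whose entries are residues
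of $\cauchy_\lambda(z)/(z+1-x)$. In Section~\ref{sec:minors} we show that its
principal minors are the ratios $V(\nu)/V(\lambda)$ that make up the moments
of the threshold. Thus the moment generating function is $\det(1-tC)$, and
taking the logarithm gives
\[
  \kappa_k\big(F_T(u_0)\big)=-(k-1)!\,\tr C^k.
\]
In Section~\ref{sec:trees} we show by induction that the sum over trees with
prescribed decorations at the two end vertices is, up to a factor, an entry
of $C^{k-1}$. Summing over these decorations gives the same trace.

The singular fractions of \cite{MS} do not arise, because the residues make
sense even when $z=x-1$ is a zero or a candidate pole of the other factor.
We never need to divide by $y-x+1$ unless it is positive.

\subsection{Origin of the ideas}

We keep three ideas from \cite{MS}, and we prove what we need of them.
Lemma~\ref{lem:moments} is \cite[Lemma~5.2(a)]{MS} stated in terms of volumes;
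it builds on the Pieri growth of \cite{RS}. The removal of the longest edge
of a tree (Lemma~\ref{lem:recurrence}) and the telescoping along a path
(Lemma~\ref{lem:powers}) both occur in the proof of \cite[Lemma~8.6]{MS}.
In addition, our logarithm of a determinant plays the role of the Cauchy
determinant and the passage to connected graphs in \cite{MS}.

Matrices like $C$ are familiar in integrable systems. Up to transposition and
diagonal factors, the matrix \eqref{eq:entries} below is the Lax matrix of
the rational Ruijsenaars--Schneider model \cite{RuS}. Its rank-one
commutation relation \cite{Ru} and its factorization through Vandermonde
matrices (see \cite{VZ}) are standard there. Our contribution is to express
the threshold through such a matrix and to identify the sums over trees with
the entries of its powers.

\section{The matrix of a Young diagram}
\label{sec:matrix}

From now on $\lambda$ and $u_0$ are fixed, and $\ell$ is the number of
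non-empty rows of $\lambda$. We abbreviate $\cauchy=\cauchy_\lambda$,
$\mu=\mu_\lambda$ and $F=F_T(u_0)$.

\subsection{Definition of the matrix}

For $i\geq1$, let $c_i=\lambda_i+1-i$ be the $u$-coordinate of the first
empty box in row $i$. We take
\[
  \Deco=\{c_1>c_2>\cdots\}.
\]
For an integer $N>\ell$, put $P(z)=\prod_{i=1}^N(z-c_i)$ and
$P_i(z)=P(z)/(z-c_i)$. Then
\begin{equation}
  \label{eq:product}
  \cauchy(z)=\frac{P(z+1)}{(z+N)\,P(z)}.
\end{equation}
Indeed, the factor $z+1-c_N$ of the numerator equals $z+N$. For $i<N$, the
factor $z+1-c_i$ cancels $z-c_{i+1}$ exactly when $\lambda_i=\lambda_{i+1}$.
The factors that remain are those of \eqref{eq:kerov}.

Let $s(x)=-1$ for small $x$, and $s(x)=0$ for big $x$. We define a matrix
indexed by $\Deco$ by
\begin{equation}
  \label{eq:C}
  C(x,y)=s(x)\,\Res_{z=y}\frac{\cauchy(z)}{z+1-x}.
\end{equation}
Its rows with big index are zero. We regard $\mu$ as a row vector, and $s$
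and the constant function $\mathbf{1}$ as column vectors, all indexed by
$\Deco$.

\begin{lemma}
\label{lem:rank-one}
Each row of $C$ has finitely many non-zero entries. Moreover,
$C\mathbf{1}=0$ and
\begin{equation}
  \label{eq:rank-one}
  (y-x+1)\,C(x,y)=s(x)\,\mu(y)\qquad\text{for all }x,y\in\Deco.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=c_i$ and take $N>\max(i,\ell)$. By \eqref{eq:product}, the function
\[
  g(z)=\frac{\cauchy(z)}{z+1-x}=\frac{P_i(z+1)}{(z+N)\,P(z)}
\]
is a polynomial divided by $P(z)$, since $z+N$ divides $P_i(z+1)$. So its
poles are simple and lie among $c_1,\dots,c_N$. Its residues sum to zero
because $g(z)=O(z^{-2})$ at infinity. Taking the residue of
$(z+1-x)\,g(z)=\cauchy(z)$ at $z=y$ gives \eqref{eq:rank-one}.
\end{proof}

\subsection{Powers of the matrix}

A \emph{walk} of length $m$ is a sequence $y_0,\dots,y_m$ in $\Deco$ such
that the product $C(y_0,y_1)\cdots C(y_{m-1},y_m)$ is non-zero. Only finitely
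many walks of a given length start at a given point, and $\mu$ has finite
support. Hence all matrix products below are finite sums.

The same is true of $\tr C^m$. By \eqref{eq:rank-one}, each step of a walk
either goes from $x$ to $x-1$ or ends at a concave corner. A closed walk of
length $m\geq1$ must therefore visit a concave corner, so \emph{there are only
finitely many closed walks of length $m$}.

\begin{lemma}
\label{lem:powers}
For $m\geq1$ and $x,y\in\Deco$,
\begin{equation}
  \label{eq:powers}
  (y-x+m)\,C^m(x,y)=\sum_{i=0}^{m-1}(C^is)(x)\ (\mu C^{m-1-i})(y).
\end{equation}
Consequently,
\begin{equation}
  \label{eq:trace}
  \tr C^m=\mu\, C^{m-1}s.
\end{equation}
\end{lemma}

\begin{proof}
Expand $C^m(x,y)$ as a sum over sequences $x=y_0,y_1,\dots,y_m=y$, and write
\[
  y-x+m=\sum_{i=0}^{m-1}(y_{i+1}-y_i+1).
\]
By \eqref{eq:rank-one}, multiplying by the $i$-th summand replaces the factor
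$C(y_i,y_{i+1})$ with $s(y_i)\,\mu(y_{i+1})$. This gives \eqref{eq:powers}.
Now set $y=x$ and sum over $x$. The left-hand side becomes $m\tr C^m$, and
each of the $m$ terms on the right becomes $\mu\,C^{m-1}s$.
\end{proof}

\section{The moments of the threshold}
\label{sec:minors}

For a finite set $I$ of positive integers, let $\lambda^I$ be the sequence
obtained from $\lambda$ by adding $1$ to $\lambda_i$ for each $i\in I$. We
call $I$ \emph{admissible} if $\lambda^I$ is a Young diagram and $c_i$ is
small for every $i\in I$. Admissible sets correspond to the vertical strips
that can be added to $\lambda$ and whose boxes all have small
$u$-coordinates.

\subsection{Moments as volumes}

\begin{lemma}
\label{lem:moments}
For $k\geq1$,
\[
  \frac{\E\, F^k}{k!}
  =\sum_{\substack{I\text{ admissible}\\ |I|=k}}
   \frac{V(\lambda^I)}{V(\lambda)}.
\]
\end{lemma}

\begin{proof}
The number $V(\lambda)\,\E\, F^k/k!$ is the volume of the set of tuples
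$(T;w_1,\dots,w_k)$ with $T\in\mathcal{T}^\lambda$ and
$F_T(u_0)>w_1>\cdots>w_k>0$. Outside a null set, the inequality
$F_T(u_0)>w_1$ says that the first box created in \eqref{eq:pieri} has a
small $u$-coordinate. The later boxes lie in higher rows, so this holds if
and only if all $k$ new boxes have small $u$-coordinates.

Up to null sets, the bijection \eqref{eq:pieri} thus maps our set onto the
disjoint union of the sets $\mathcal{T}^{\lambda^I}$ over admissible $I$ of
size $k$. It preserves volume, because on each region where the relative
order of the coordinates is fixed, it acts by a fixed permutation of the
coordinates.
\end{proof}

\subsection{Volumes as minors}

\begin{lemma}
\label{lem:minors}
For every finite set $I$ of positive integers,
\[
  \det\big[-C(c_i,c_j)\big]_{i,j\in I}=
  \begin{cases}
    V(\lambda^I)/V(\lambda) & \text{if $I$ is admissible},\\
    0 & \text{otherwise}.
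  \end{cases}
\]
\end{lemma}

\begin{proof}
If $c_i$ is big for some $i\in I$, the matrix has a zero row. Assume that all
these $c_i$ are small, and choose $N>\ell$ with $I\subseteq\{1,\dots,N\}$.
Since $c_j+N\geq1$ for $j\leq N$, formula \eqref{eq:product} gives
\begin{equation}
  \label{eq:entries}
  -C(c_i,c_j)=\frac{1}{c_j+N}\cdot\frac{P_i(c_j+1)}{P_j(c_j)}
  \qquad\text{for }i,j\in I.
\end{equation}
For any numbers $d_1,\dots,d_N$ we have
\begin{equation}
  \label{eq:vandermonde}
  \det\left[\frac{P_i(d_j)}{P_j(c_j)}\right]_{1\leq i,j\leq N}
  =\frac{\Delta(d)}{\Delta(c)}.
\end{equation}
Indeed, the polynomials $P_i$ have degree less than $N$, so the left-hand
side is a constant multiple of the Vandermonde determinant $\Delta(d)$. The
constant is fixed by $d=c$, where the matrix is the identity.

Take $d_j=c_j+1$ for $j\in I$, and $d_j=c_j$ for $j\notin I$. The columns
with $j\notin I$ are then columns of the identity matrix, so the determinant
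in \eqref{eq:vandermonde} equals its principal minor on $I$. By
\eqref{eq:entries},
\[
  \det\big[-C(c_i,c_j)\big]_{i,j\in I}
  =\frac{\Delta(d)}{\Delta(c)}\prod_{j\in I}\frac{1}{c_j+N}.
\]
If $\lambda^I$ is a Young diagram, this equals $V(\lambda^I)/V(\lambda)$ by
\eqref{eq:frobenius}. Otherwise $\lambda_j=\lambda_{j+1}$ for some
$j\notin I$ with $j+1\in I$. Then $d_j=d_{j+1}$, and so $\Delta(d)=0$.
\end{proof}

\subsection{Cumulants as traces}

\begin{proposition}
\label{prop:traces}
For $k\geq1$ we have $\kappa_k(F)=-(k-1)!\,\tr C^k$.
\end{proposition}

\begin{proof}
Let $C_N$ be the submatrix of $C$ with rows and columns $c_1,\dots,c_N$.
Choose $N\geq\ell+k$ so large that $\{c_1,\dots,c_N\}$ contains all closed
walks of length $k$. Then $\tr C_N^k=\tr C^k$, and every admissible set of
size at most $k$ is contained in $\{1,\dots,N\}$.

The coefficient of $t^j$ in $\det(1-tC_N)$ is the sum of the $j\times j$
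principal minors of $-C_N$. Lemmas~\ref{lem:moments} and~\ref{lem:minors}
therefore give
\[
  \E\, e^{tF}\equiv\det(1-tC_N)\pmod{t^{k+1}}.
\]
Take logarithms, use
$\log\det(1-tC_N)=-\sum_{m\geq1}\frac{t^m}{m}\tr C_N^m$, and compare the
coefficients of $t^k$.
\end{proof}

\begin{example}
Let $\lambda=(1)$ and $u_0=0$. Then $F$ is the only entry of $T$, which is
uniform on $[0,1]$. Here $\cauchy(z)=z/(z^2-1)$, $\Deco=\{1,-1,-2,\dots\}$,
and
\[
  C=\begin{pmatrix}
    0 & 0 & 0 & 0 & \cdots\\
    -1/6 & -1/2 & 2/3 & 0 & \cdots\\
    -1/8 & -1/4 & 0 & 3/8 & \cdots\\
    \vdots & \vdots & \vdots & \vdots & \ddots
  \end{pmatrix}.
\]
We find $-\tr C=\frac12$ and $-\tr C^2=\frac13-\frac14=\frac1{12}$, the mean
and the variance of the uniform distribution.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:trees}

\subsection{The recurrence for trees}

Define the \emph{weight} of a decorated tree with $k$ vertices by
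\[
  \wt(H,\mathbf{x})=
  \frac{(-1)^{|B_H|}\prod_{j=1}^k\mu(x_j)}
       {\prod_{(b,w)\in E_H}(x_w-x_b+w-b)}.
\]
It does not change when all vertex labels are shifted by a constant.

For $k\geq2$, the vertex $1$ is black and the vertex $k$ is white. For small
$x\in\Deco$ and big $y\in\Deco$, let $\tau_k(x,y)$ be the total weight of the
decorated trees in $\sT_k$ with $x_1=x$ and $x_k=y$. Put
\[
  L_k(x)=\sum_{y\text{ big}}\tau_k(x,y),
  \qquad
  R_k(y)=\sum_{x\text{ small}}\tau_k(x,y).
\]
For $k=1$, let $L_1(x)=-\mu(x)$ and $R_1(y)=\mu(y)$. These are the weights of
a single black vertex and of a single white vertex.

\begin{lemma}
\label{lem:recurrence}
For $k\geq2$, small $x$ and big $y$,
\begin{equation}
  \label{eq:recurrence}
  (y-x+k-1)\,\tau_k(x,y)=\sum_{i=1}^{k-1}L_i(x)\,R_{k-i}(y).
\end{equation}
\end{lemma}

\begin{proof}
Given $H\in\sT_k$, let $i$ be the largest neighbor of the vertex $1$ other
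than $k$, and let $i=1$ if there is none. Since $H$ is connected, it has an
edge $(b,w)$ with $b\leq i<w$. If $b>1$, then $i$ is a white neighbor of $1$,
so $1<b<i<w$ and the edge crosses $(1,i)$. Hence $b=1$, and then $w=k$ by the
choice of $i$.

Thus $(1,k)$ is an edge, and it is the only edge between $\{1,\dots,i\}$ and
$\{i+1,\dots,k\}$. Deleting it leaves a non-crossing alternating tree on each
of these intervals, except that a single vertex on the right is white.
Conversely, joining any two such trees by the edge $(1,k)$ gives an element
of $\sT_k$. The weight of the joined tree is the product of the two weights
divided by $y-x+k-1$.
\end{proof}

\subsection{Trees and powers of the matrix}

\begin{lemma}
\label{lem:trees}
For $k\geq1$, small $x$ and big $y$,
\[
  L_k(x)=\mu(x)\,(C^{k-1}s)(x),
  \qquad
  R_k(y)=(\mu C^{k-1})(y).
\]
\end{lemma}

\begin{proof}
For $k=1$ this is the definition. Let $k\geq2$. By the inductive hypothesis,
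the right-hand side of \eqref{eq:recurrence} is $\mu(x)$ times the right-hand
side of \eqref{eq:powers} with $m=k-1$. Since $y-x+k-1>0$, it follows that
\[
  \tau_k(x,y)=\mu(x)\,C^{k-1}(x,y).
\]
Summing over small $x$ gives the formula for $R_k$, because the rows of
$C^{k-1}$ with big index vanish. Summing over big $y$ gives the formula for
$L_k$, because the indicator of the big numbers is $\mathbf{1}+s$, and
$C\mathbf{1}=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vector $C^{k-1}s$ vanishes at big indices. By Lemma~\ref{lem:trees},
formula \eqref{eq:trace} and Proposition~\ref{prop:traces},
\[
  \sum_{H\in\sT_k}\ \sum_{\mathbf{x}\in D_H(u_0)}\wt(H,\mathbf{x})
  =\sum_{x\text{ small}}L_k(x)
  =\mu\,C^{k-1}s
  =\tr C^k
  =-\frac{\kappa_k(F)}{(k-1)!}.
\]
Multiplying by $-(k-1)!$ gives \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{GGP97}

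\bibitem[Ful97]{Fulton}
W.~Fulton, \emph{Young tableaux}, London Mathematical Society Student Texts
35, Cambridge University Press, 1997.

\bibitem[FH91]{FH}
W.~Fulton and J.~Harris, \emph{Representation theory: a first course},
Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[GGP97]{GGP}
I.~M. Gelfand, M.~I. Graev and A.~Postnikov, \emph{Combinatorics of
hypergeometric functions associated with positive roots}, in: The
Arnold--Gelfand mathematical seminars, Birkh\"auser, 1997, 205--221.

\bibitem[GR19]{GR}
V.~Gorin and M.~Rahman, \emph{Random sorting networks: local statistics via
random matrix laws}, Probab. Theory Related Fields \textbf{175} (2019),
45--96.

\bibitem[Ker93]{Kerov}
S.~V. Kerov, \emph{Transition probabilities for continual Young diagrams and
the Markov moment problem}, Funct. Anal. Appl. \textbf{27} (1993), 104--117.

\bibitem[M\'S24]{MS}
M.~Marciniak and P.~\'Sniady, \emph{Cumulants of threshold for Schensted row
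insertion into random tableaux}, arXiv:2407.06213, 2024.

\bibitem[M\'S26]{MS2}
M.~Marciniak and P.~\'Sniady, \emph{Fluctuations of Schensted row insertion},
Ann. Probab. \textbf{54} (2026), 2626--2688.

\bibitem[R\'S15]{RS}
D.~Romik and P.~\'Sniady, \emph{Jeu de taquin dynamics on infinite Young
tableaux and second class particles}, Ann. Probab. \textbf{43} (2015),
682--737.

\bibitem[Rui88]{Ru}
S.~N.~M. Ruijsenaars, \emph{Action-angle maps and scattering theory for some
finite-dimensional integrable systems. I. The pure soliton case}, Comm. Math.
Phys. \textbf{115} (1988), 127--165.

\bibitem[RuS86]{RuS}
S.~N.~M. Ruijsenaars and H.~Schneider, \emph{A new class of integrable
systems and its relation to solitons}, Ann. Physics \textbf{170} (1986),
370--405.

\bibitem[VZ18]{VZ}
M.~Vasilyev and A.~Zotov, \emph{On factorized Lax pairs for classical
many-body integrable systems}, arXiv:1804.02777, 2018.

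\end{thebibliography}

\end{document}
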